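\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A note on Schur's conjecture in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a set of $n$ points of diameter $\delta$ in the hyperbolic space $\HH^{d}$, $d \geq 2$. We prove that $P$ contains at most $n$ sets of $d$ points that are pairwise at distance $\delta$. The bound is attained for every $\delta$ and every $n \geq d+1$. This is the hyperbolic case of Schur's conjecture, whose Euclidean and spherical cases were proved by Kupavskii and Polyanskii. The main step is to show that any two such sets have at least $d-2$ points in common. We deduce this from the row and column sums of a nonnegative matrix.
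\end{abstract}

\section{Introduction}

Let $P$ be a finite set of at least two points in a $d$-dimensional space of constant curvature, and let $\delta$ be its diameter. Two points of $P$ are \emph{adjacent} if the distance between them is $\delta$. The resulting graph is the \emph{diameter graph} of $P$. By a \emph{clique} we always mean a set of exactly $d$ pairwise adjacent points. Thus a clique is the vertex set of a regular $(d-1)$-dimensional simplex whose edges are diameters of $P$.

Hopf and Pannwitz \cite{HP34} showed that $n$ points in the Euclidean plane have at most $n$ diameters. Schur conjectured that, in every dimension, $n$ points in $\R^{d}$ have at most $n$ cliques. This was proved for $d=3$ by Schur, Perles, Martini, and Kupitz \cite{SPMK03}, and for $d=4$ by Kupavskii \cite{K14}. Mori\'c and Pach \cite{MP15} proved it under the assumption that any two cliques share at least $d-2$ points, and conjectured that this assumption always holds. Kupavskii and Polyanskii \cite{KP17} proved both conjectures. They also proved them on the unit sphere $S^{d}$, for sets of diameter less than $\pi/2$.

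Here we settle the problem in the third space of constant curvature, the hyperbolic space $\HH^{d}$. This case is not covered by \cite{KP17}, and we know of no earlier proof of it in general dimension.

\begin{theorem}\label{theorem:schur}
Let $d \geq 2$. A set of $n$ points in $\HH^{d}$ has at most $n$ cliques. This bound is attained for every $n \geq d+1$ and every value of the diameter.
\end{theorem}

For tightness, the Euclidean example of \cite{SPMK03} carries over. Take the vertices $v_{1},\ldots,v_{d+1}$ of a regular simplex of edge length $\delta$. They form $d+1$ cliques. A rotation by an angle less than $\pi$ about the flat spanned by $v_{3},\ldots,v_{d+1}$ moves $v_{1}$ to $v_{2}$ along a circular arc. Place $n-d-1$ further points on this arc. The diameter remains $\delta$, and each new point forms a clique with $v_{3},\ldots,v_{d+1}$.

Theorem \ref{theorem:schur} puts no restriction on the diameter. On the sphere some restriction is needed: the $d+2$ vertices of a regular simplex inscribed in $S^{d}$ have $\binom{d+2}{2}$ cliques.

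Following the plan of Mori\'c and Pach, we obtain the bound from a statement about two cliques. It is the hyperbolic form of their conjecture.

\begin{theorem}\label{theorem:main}
Let $A$ and $B$ be two sets of $d$ points in $\HH^{d}$, in each of which all pairwise distances equal $\delta$. If $A \cup B$ has diameter $\delta$, then $|A \cap B| \geq d-2$.
\end{theorem}

The Euclidean and spherical versions of Theorem \ref{theorem:main} are proved in \cite{KP17} through the geometry of Reuleaux simplices. Our proof is algebraic. The ambient space enters it through a single constant $\kappa$, and all we need to know is that $0<\kappa<1/(d-1)$. For this reason it also gives a short proof of those two known versions. The reduction in \cite{MP15} is stated for Euclidean space, so we prove the passage from Theorem \ref{theorem:main} to Theorem \ref{theorem:schur} in full.

Section \ref{section:main} contains the proof of Theorem \ref{theorem:main}, and Theorem \ref{theorem:schur} is derived from it in Section \ref{section:schur}.

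\section{Proof of Theorem \ref{theorem:main}.}\label{section:main}

We use the hyperboloid model. The space $\R^{d+1}$ carries a symmetric bilinear form $\langle\cdot,\cdot\rangle$ of signature $(d,1)$, the space $\HH^{d}$ is one sheet of $\{p : \langle p,p\rangle=-1\}$, and $\langle p,q\rangle=-\cosh\dist(p,q)$. Put $c=\cosh\delta$ and
\[
k(p,q)=\frac{c-\cosh\dist(p,q)}{c-1}.
\]
Then $k(p,q)\leq 1$, with equality only for $p=q$. Moreover, $k(p,q)\geq 0$ if and only if $\dist(p,q)\leq\delta$, and $k(p,q)=0$ if and only if $\dist(p,q)=\delta$. We rescale the form by setting $[\cdot,\cdot]=\langle\cdot,\cdot\rangle/(c-1)$. For $p,q\in\HH^{d}$ we have
\[
[p,q]=k(p,q)-\mu, \qquad\text{where } \mu=\frac{c}{c-1}>1.
\]

We first introduce coordinates with respect to $A=\{a_{1},\ldots,a_{d}\}$. Let $J$ be the all-ones matrix and $\one$ the all-ones vector. The Gram matrix of $A$ is $I-\mu J$. It has signature $(d-1,1)$, and its inverse is $I-\kappa J$, where
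\begin{equation}\label{eq:kappa}
\kappa=\frac{\mu}{d\mu-1}, \qquad 0<\kappa<\frac{1}{d-1}.
\end{equation}
The orthogonal complement of $A$ is therefore spanned by a vector $e$ with $[e,e]=1$. For $p\in\HH^{d}$ define
\[
x(p)=\big(k(p,a_{1}),\ldots,k(p,a_{d})\big),\qquad
\sigma(p)=\sum_{i=1}^{d}k(p,a_{i})-1,\qquad h(p)=[p,e].
\]
Decomposing $p$ and $q$ along $e$ and the span of $A$ gives
\[
[p,q]=\big(x(p)-\mu\one\big)^{T}(I-\kappa J)\big(x(q)-\mu\one\big)+h(p)h(q).
\]
The coordinates of $x(p)-\mu\one$ add up to $\sigma(p)-(d\mu-1)$. Using $\kappa(d\mu-1)=\mu$, we find that the first term on the right equals $x(p)\cdot x(q)-\kappa\sigma(p)\sigma(q)-\mu$. Hence
\begin{equation}\label{eq:identity}
k(p,q)=x(p)\cdot x(q)+h(p)h(q)-\kappa\,\sigma(p)\sigma(q).
\end{equation}

\begin{lemma}\label{lemma:sides}
If $p\in B\setminus A$ and $\sigma(p)\leq 0$, then $h(p)\neq 0$. If $p$ and $q$ are two distinct such points, then $h(p)h(q)<0$.
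\end{lemma}

\begin{proof}
The coordinates of $x(p)$ lie in $[0,1)$ and add up to at most $1$, so $x(p)\cdot x(p)<1$. Since $k(p,p)=1$, identity \eqref{eq:identity} gives $h(p)^{2}>\kappa\sigma(p)^{2}$. For two such points we have $k(p,q)=0$ and $x(p)\cdot x(q)\geq 0$. Therefore $h(p)h(q)\leq\kappa\sigma(p)\sigma(q)<|h(p)h(q)|$.
\end{proof}

Suppose that the theorem fails, so that $|A\setminus B|=|B\setminus A|\geq 3$. In particular $d\geq 3$ and $\kappa<1/2$. Write $B=\{b_{1},\ldots,b_{d}\}$ and consider the matrix $X$ with entries $X_{ij}=k(a_{i},b_{j})\in[0,1]$. Put $x_{j}=x(b_{j})$, $\sigma_{j}=\sigma(b_{j})$, and $h_{j}=h(b_{j})$. The $j$th column of $X$ is $x_{j}$, and its sum is $1+\sigma_{j}$. Denote the sum of the $i$th row by $1+\rho_{i}$. Exchanging the roles of $A$ and $B$ transposes $X$, and so it exchanges the numbers $\sigma_{j}$ with the numbers $\rho_{i}$. If $b_{j}\in A$, then $x_{j}$ is a standard basis vector and $\sigma_{j}=0$. Set
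\[
S=\sum_{j}\sigma_{j}=\sum_{i}\rho_{i},\qquad M=\sum_{j}h_{j},\qquad \lambda=1-\kappa S.
\]

By \eqref{eq:identity},
\begin{equation}\label{eq:gram}
x_{j}\cdot x_{l}+h_{j}h_{l}-\kappa\sigma_{j}\sigma_{l}=
\begin{cases}1 & \text{if } j=l,\\ 0 & \text{if } j\neq l.\end{cases}
\end{equation}
We sum \eqref{eq:gram} over $l$. As $\sum_{l}x_{j}\cdot x_{l}=\sum_{i}X_{ij}(1+\rho_{i})=1+\sigma_{j}+\sum_{i}\rho_{i}X_{ij}$, this gives
\begin{equation}\label{eq:once}
\sum_{i}\rho_{i}X_{ij}=-\lambda\sigma_{j}-Mh_{j}\qquad\text{for every } j.
\end{equation}
Summing \eqref{eq:once} over $j$ gives
\begin{equation}\label{eq:twice}
\sum_{i}\rho_{i}^{2}+M^{2}=\kappa S^{2}-2S.
\end{equation}

We claim that $S\leq 0$. The left side of \eqref{eq:twice} is at least $S^{2}/d$. Also $S\leq d(d-1)$, because no entry of $X$ exceeds $1$. If $S$ were positive, then \eqref{eq:twice} and \eqref{eq:kappa} would give
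\[
2\leq\Big(\kappa-\frac1d\Big)S<\frac{S}{d(d-1)}\leq 1.
\]
So $S\leq 0$, and consequently $\lambda\geq 1$.

Next we determine the signs of the numbers $\sigma_{j}$. Three real numbers cannot have pairwise negative products. Hence, by Lemma \ref{lemma:sides}, $\sigma_{m}>0$ for some $m$. As $S\leq 0$, some $\sigma_{l}$ is negative. For every $l$ with $\sigma_{l}<0$ we have $b_{l}\notin A$, and \eqref{eq:gram} gives $h_{l}h_{m}\leq\kappa\sigma_{l}\sigma_{m}<0$. All these $h_{l}$ therefore have the same sign, and by Lemma \ref{lemma:sides} there is only one such $l$. After renumbering $B$, and replacing $e$ by $-e$ if necessary, we have
\[
\sigma_{1}=-\tau<0,\qquad h_{1}>0,\qquad \sigma_{j}\geq 0\ \text{ for } j\geq 2.
\]
For $j\geq 2$ put $\eta_{j}=-h_{j}$. Then \eqref{eq:gram} reads
\begin{align}
h_{1}\eta_{j}&=x_{1}\cdot x_{j}+\kappa\tau\sigma_{j} && (j\geq 2),\label{eq:first}\\
x_{j}\cdot x_{l}+\eta_{j}\eta_{l}&=\kappa\sigma_{j}\sigma_{l} && (j,l\geq 2,\ j\neq l).\label{eq:pair}
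\end{align}

Call an index $j\geq 2$ \emph{free} if $b_{j}\notin A$. There are at least two free indices. For a free index $j$ we have $\eta_{j}>0$. Indeed, $\eta_{j}\geq 0$ by \eqref{eq:first}, and $\eta_{j}=0$ would force $\sigma_{j}=0$, contradicting Lemma \ref{lemma:sides}. It now follows from \eqref{eq:pair} that $\sigma_{j}>0$ for every free index $j$.

The same reasoning applies with $A$ and $B$ exchanged. So we may number $A$ in such a way that
\[
-1\leq\rho_{1}<0,\qquad \rho_{i}>0\ \text{ if } i\geq 2 \text{ and } a_{i}\notin B,\qquad \rho_{i}=0\ \text{ if } a_{i}\in B.
\]

Put $\xi_{j}=X_{1j}$ and $\gamma=M/\lambda$. The left side of \eqref{eq:once} is at least $-\xi_{j}\geq-\lambda\xi_{j}$. Therefore
\begin{equation}\label{eq:row}
\gamma h_{1}\leq\xi_{1}+\tau,\qquad\text{and}\qquad \gamma\eta_{j}\geq\sigma_{j}-\xi_{j}\ \text{ for } j\geq 2.
\end{equation}
The second inequality is strict if $j$ is free and $\xi_{j}=0$. In that case the $j$th column, whose sum is positive, has a positive entry $X_{ij}$ with $i\geq 2$. The point $a_{i}$ is distinct from $b_{j}$ and at distance less than $\delta$ from it, so $a_{i}\notin B$ and $\rho_{i}>0$. The left side of \eqref{eq:once} is then positive.

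We also have $\gamma\leq 1$. To see this, let $s=-S$. Since $\rho_{1}$ is the only negative $\rho_{i}$, we have $0\leq s\leq|\rho_{1}|\leq 1$. By \eqref{eq:twice},
\[
M^{2}\leq\kappa s^{2}+(2s-s^{2})\leq 2\kappa s+1\leq\lambda^{2}.
\]

We may assume that $2$ and $3$ are free indices. For $j=2,3$ put $\alpha_{j}=\xi_{j}/\sigma_{j}\geq 0$ and $\beta_{j}=\eta_{j}/\sigma_{j}>0$, and assume that $\alpha_{2}\leq\alpha_{3}$. Since $x_{2}\cdot x_{3}\geq\xi_{2}\xi_{3}$, equation \eqref{eq:pair} gives
\begin{equation}\label{eq:goal}
\alpha_{2}\alpha_{3}+\beta_{2}\beta_{3}\leq\kappa<\frac12.
\end{equation}
On the other hand, \eqref{eq:row} gives
\begin{equation}\label{eq:beta}
\gamma\beta_{j}\geq 1-\alpha_{j}\quad(j=2,3),\qquad\text{with strict inequality if }\alpha_{j}=0.
\end{equation}
We obtain a contradiction to \eqref{eq:goal} in each of two cases.

\medskip

\noindent{\bf Case 1.} $\alpha_{3}\leq 1/2$. As $\gamma\leq 1$, we have $\beta_{j}\geq 1-\alpha_{j}>0$ for $j=2,3$. Hence
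\[
\alpha_{2}\alpha_{3}+\beta_{2}\beta_{3}\geq\alpha_{2}\alpha_{3}+(1-\alpha_{2})(1-\alpha_{3})
=\frac{1+(1-2\alpha_{2})(1-2\alpha_{3})}{2}\geq\frac12 .
\]

\medskip

\noindent{\bf Case 2.} $\alpha_{3}>1/2$. Then $\alpha_{3}>\kappa$. By \eqref{eq:first}, the inequality $x_{1}\cdot x_{3}\geq\xi_{1}\xi_{3}$, and \eqref{eq:row},
\[
h_{1}\beta_{3}\geq\xi_{1}\alpha_{3}+\kappa\tau\geq\kappa(\xi_{1}+\tau)\geq\kappa\gamma h_{1}.
\]
Thus $\beta_{3}\geq\kappa\gamma$, and \eqref{eq:beta} yields
\[
\alpha_{2}\alpha_{3}+\beta_{2}\beta_{3}\ \geq\ \alpha_{2}\alpha_{3}+\kappa\gamma\beta_{2}
\ \geq\ \alpha_{2}\alpha_{3}+\kappa(1-\alpha_{2})\ \geq\ \kappa .
\]
The second inequality is strict if $\alpha_{2}=0$, and the third is strict if $\alpha_{2}>0$.

\medskip

Both cases contradict \eqref{eq:goal}, and Theorem \ref{theorem:main} follows. \qed

\medskip

We remark that identity \eqref{eq:identity}, with a suitable function $h$, also holds in the other two geometries. In $\R^{d}$ one takes $k(p,q)=1-|p-q|^{2}/\delta^{2}$ and $\kappa=1/d$. On $S^{d}$, for $\delta<\pi/2$, one takes $k(p,q)=(\cos\dist(p,q)-\cos\delta)/(1-\cos\delta)$ and $\kappa=1/(d-1+1/\cos\delta)$. In both cases $0<\kappa<1/(d-1)$. So the argument above also proves the corresponding results of \cite{KP17}.

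\section{Proof of Theorem \ref{theorem:schur}.}\label{section:schur}

Tightness was shown in the introduction, so only the upper bound remains. We start with the two-dimensional case. The argument is classical, and its counting step is due to Perles (see \cite{PS11}).

\begin{lemma}\label{lemma:plane}
Let $Q$ be a finite set of diameter at most $r$, where $r>0$. Suppose that either $Q\subset\HH^{2}$, or $Q\subset S^{2}$ and $r<\pi/2$. Then at most $|Q|$ pairs of points of $Q$ are at distance $r$.
\end{lemma}

\begin{proof}
Join each such pair by a geodesic segment. We may regard the segments as the straight edges of a graph drawn in the plane. For $\HH^{2}$ we use the Klein model. For $S^{2}$ we use the central projection of the open hemisphere centered at a point of $Q$.

If $uv$ is an edge, then $Q$ lies in the disc of radius $r$ about $v$. This disc is strictly convex and has $u$ on its boundary. Hence every endpoint of an edge is a vertex of the convex hull of $Q$. It follows that two disjoint edges would be opposite sides of a convex quadrilateral. By the triangle inequality its diagonals would have total length greater than $2r$, which is impossible. So every two edges meet.

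The edges at a vertex lie within an angle smaller than $\pi$. At each non-isolated vertex, mark the leftmost one. Suppose an edge $uv$ is marked at neither end. Then some edge $uu'$ leaves $u$ to the left of the directed line $uv$, and some edge $vv'$ leaves $v$ to the right of that line. These two edges are disjoint, a contradiction. So all edges are marked, and there are at most $|Q|$ of them.
\end{proof}

This proves Theorem \ref{theorem:schur} for $d=2$. From now on let $d\geq 3$, and let $P\subset\HH^{d}$ be a set of $n$ points with diameter $\delta$. We keep the notation $k$, $[\cdot,\cdot]$, $\mu$, and $\kappa$ of Section \ref{section:main}. Besides Theorem \ref{theorem:main}, we need two geometric facts.

\begin{lemma}\label{lemma:links}
\mbox{}
\begin{enumerate}
\item[(a)] For every clique, at most one point of $P$ is adjacent to all of its points.
\item[(b)] A set $K\subset P$ of $d-2$ pairwise adjacent points is contained in at most $n$ cliques.
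\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use the coordinates of Section \ref{section:main} with respect to the given clique. A point $p$ adjacent to all of it has $x(p)=0$ and $\sigma(p)=-1$, so $h(p)^{2}=1+\kappa$ by \eqref{eq:identity}. For two such points $p$ and $q$ we get $k(p,q)=\pm(1+\kappa)-\kappa$. As $k(p,q)\geq 0$, this means that $k(p,q)=1$, that is, $p=q$.

(b) The Gram matrix $I-\mu J$ of $K$ has signature $(d-3,1)$. So the orthogonal complement of $K$ is a three-dimensional Euclidean space. Let $Q$ be the set of points of $P$ adjacent to all of $K$. Every $p\in Q$ satisfies $[p,a]=-\mu$ for all $a\in K$. Hence the orthogonal projection of $p$ to the span of $K$ is
\[
w=t\sum_{a\in K}a,\qquad\text{where } t=\frac{\mu}{(d-2)\mu-1}>0.
\]
We have $[w,w]=-(d-2)\mu t=-\mu-t$, and therefore $[p-w,q-w]=k(p,q)+t$ for $p,q\in Q$. So the vectors $p-w$ are distinct and have equal lengths. The angle between any two of them is at most $r=\arccos\frac{t}{1+t}<\pi/2$, with equality exactly for adjacent points. By Lemma \ref{lemma:plane}, $Q$ has at most $|Q|\leq n$ adjacent pairs. These pairs correspond to the cliques containing $K$.
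\end{proof}

We may assume that $P$ has a clique. There are two cases.

\medskip

\noindent{\bf Case 1.} $P$ contains a set $T$ of $d+1$ pairwise adjacent points.

There are $d+1$ cliques inside $T$. Let $B$ be any other clique. By Theorem \ref{theorem:main} it contains a point $v\in T$, and it also has $d-2$ points in common with the clique $T\setminus\{v\}$. So $B$ consists of $d-1$ points of $T$ and one point $z\notin T$. If $z$ belonged to two cliques, it would be adjacent to $d$ points of $T$. These $d$ points are also adjacent to the remaining point of $T$, contrary to Lemma \ref{lemma:links}(a). Hence there are at most $(d+1)+(n-d-1)=n$ cliques.

\medskip

\noindent{\bf Case 2.} No $d+1$ points of $P$ are pairwise adjacent.

Fix a clique $A$ and let $U=P\setminus A$. For $y\in U$ let $N(y)$ be the set of points of $A$ that are \emph{not} adjacent to $y$. By our assumption $N(y)\neq\emptyset$.

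By Theorem \ref{theorem:main}, a clique $B\neq A$ has one or two points in $U$. If $B\cap U=\{y\}$, then $A\setminus B=N(y)$, and we call $y$ \emph{single}. If $B\cap U=\{y,z\}$, then $N(y)\cup N(z)$ is contained in the two-element set $A\setminus B$. These two sets are equal. Otherwise $N(y)=N(z)=\{a\}$ for some $a$, and $(A\setminus\{a\})\cup\{y,z\}$ would consist of $d+1$ pairwise adjacent points. In particular, every clique is determined by its intersection with $U$.

Let $\Gamma$ be the graph on $U$ whose edges are the two-element sets $B\cap U$, where $B$ is a clique. Give the edge $yz$ the \emph{label} $N(y)\cup N(z)$. If there are $m_{1}$ single points and $\Gamma$ has $m_{2}$ edges, then the number of cliques is $1+m_{1}+m_{2}$. We apply Theorem \ref{theorem:main} to two cliques with no common point in $U$ and obtain the following rules.
\begin{enumerate}
\item[(i)] Two vertex-disjoint edges of $\Gamma$ have the same label.
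\item[(ii)] If $y$ is single, then $N(y)$ is contained in the label of every edge of $\Gamma$.
\end{enumerate}
For the edges incident to $y$, rule (ii) holds by the definition of a label.

If $m_{2}=0$, then there are at most $1+|U|\leq n$ cliques. If $m_{2}>0$ and all edges have the same label $\{a,b\}$, then by (ii) every clique contains $A\setminus\{a,b\}$, and Lemma \ref{lemma:links}(b) gives the bound.

It remains to consider the situation in which two edges have different labels. By (i) they share a vertex, so we may write them as $yz$ and $yz'$. Both labels contain $N(y)$. Hence $N(y)=\{a\}$, and the labels are $\{a,b\}$ and $\{a,b'\}$, where $a,b,b'$ are distinct, $b\in N(z)$, and $b'\in N(z')$.

We claim that every edge of $\Gamma$ contains $y$. Suppose an edge $f$ does not. If $z\notin f$, then $f$ has the label $\{a,b\}$ by (i). Since $b'\in N(z')$, this implies $z'\notin f$. But then $f$ also has the label $\{a,b'\}$ by (i), which is absurd. So $z\in f$, and in the same way $z'\in f$. Now $y$, $z$, and $z'$ are pairwise adjacent, and
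\[
\big(A\setminus\{a,b,b'\}\big)\cup\{y,z,z'\}
\]
is a clique with only $d-3$ points in $A$. This contradicts Theorem \ref{theorem:main} and proves the claim.

Thus $m_{2}$ is the number of neighbors of $y$ in $\Gamma$. By (ii), every single point $u$ has $N(u)=\{a\}=N(y)$. Such a point is not a neighbor of $y$ in $\Gamma$, because a label has two elements. Therefore $m_{1}+m_{2}\leq|U|$, and there are at most $1+|U|\leq n$ cliques. This completes the proof of Theorem \ref{theorem:schur}. \qed

\end{document}
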